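\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Quiv}{Quiv}
\DeclareMathOperator{\Cat}{Cat}
\newcommand{\fint}{\mathbf{\Delta}_{f}}
\newcommand{\ts}{S_{\otimes}}
\newcommand{\Fs}{S^{Frob}_{\otimes}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Con}[Thm]{Construction}

\title{Thin fillers and the templicial dg-nerve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lowen and Mertens showed that, over any commutative ring, non-negatively graded dg-categories are equivalent to Frobenius templicial modules. We give a short, self-contained proof of this theorem. It rests on one observation: in a Frobenius templicial module, every inner horn has a unique filler which is \emph{thin}, that is, a sum of products and degenerate elements. The dg-category is recovered as the quotient by the thin elements. The same argument shows that the templicial dg-nerve lifts the ordinary one, and that a nonassociative Frobenius structure suffices to fill inner horns.
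\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The dg-nerve \cite{BS}\cite{Lur} associates a quasi-category to every dg-category over a commutative ring $k$. Its simplices form mere sets, so the linear structure is no longer visible. Lowen and Mertens \cite{LMa} refined it to a \emph{templicial dg-nerve} $N^{dg}_k$, with values in the templicial modules of \cite{LMb}. These are linear analogues of simplicial sets in which, after an idea of Leinster \cite{Lei}, comultiplications $X_{p+q}\to X_p\otimes X_q$ take over the role of the outer faces. The templicial dg-nerve also carries multiplications $X_p\otimes X_q\to X_{p+q}$, which make it a Frobenius monoidal functor \cite{DP}. The main theorem of \cite{LMa} says that this structure records exactly the non-negative part of the dg-category, and that every Frobenius templicial module arises in this way.

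The original proof composes two equivalences. The first is a monoidal Dold--Kan correspondence for augmented simplicial modules. The second compares categories enriched in such modules with Frobenius templicial modules. It decomposes each $X_n$ into tensor products of joint kernels of the comultiplications, by inclusion--exclusion over necklaces, and then checks that the decomposition respects all the structure. Later, Mertens \cite{Mer} gave another description of the nerve, and Borges Marques and Mertens \cite{BM} extended it to $A_\infty$-categories over a field. As far as we know, the equivalence itself has not been proved in any other way.

\subsection{Results}

We give a direct proof of the following result, which is \cite[Proposition 3.16]{LMa} (see Theorem \ref{thm:main}).

\begin{Thm*}
Let $k$ be a commutative ring. The templicial dg-nerve lifts to the category $\Fs\Mod(k)$ of Frobenius templicial modules, and the lift restricts to an equivalence
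$$
k\Cat_{dg,\geq 0}\simeq \Fs\Mod(k).
$$
\end{Thm*}

The idea is already visible in dimension $2$. Two composable edges $x$ and $y$ form a horn, their product $x|y$ is a preferred filler, and its remaining face is the composite of $x$ and $y$. In general, call an element \emph{thin} if it is a sum of products and degenerate elements. We show that \emph{every inner horn has a unique thin filler} (Proposition \ref{prop:thin}). The theorem follows in three steps.
\begin{enumerate}[1.]
\item The quotient $\D(X)$ of $X$ by its thin elements is a dg-category.
\item An element of $X$ amounts to a horn together with a class in $\D(X)$. So maps into $X$ can be built one dimension at a time, and $\D$ is fully faithful.
\item For the nerve of $\C$, the elements with zero horn are read off from the definition, and they form the non-negative part of $\C$.
\end{enumerate}
The proof uses no Dold--Kan correspondence, no intermediate enriched category and no tensor decomposition of $X_n$.

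Two more results of \cite{LMa}, which have separate proofs there, come out along the way. Templicial modules with a nonassociative Frobenius structure are quasi-categories in modules (Corollary \ref{cor:qcat}), and $N^{dg}_k$ lifts the ordinary dg-nerve (Corollary \ref{cor:lift}). The partial converse of the former \cite[Proposition 4.4]{LMa} is independent of the equivalence and is not treated here.

Several ingredients are borrowed. The definitions and the formula for the nerve are those of Lowen and Mertens. The equations of Definition \ref{def:tw}, and the formulas which we use to define the composition and differential of $\D(X)$, occur in their description of maps into the nerve \cite[3.21--3.23]{LMa}. Unique thin fillers go back to the $T$-complexes of Dakin \cite{Dak} and Ashley \cite{Ash}, and play a similar role in Getzler's work on $L_\infty$-algebras \cite{Get}. Our existence argument extends Moore's algorithm for simplicial groups \cite{Moo}, which \cite[Proposition 4.12]{LMa} applies to the faces of a horn, so that it handles the comultiplications too. Our uniqueness argument is modelled on the classical splitting of a simplicial abelian group into its normalised and degenerate parts \cite[III.2]{GJ}. What we add is the thin filler property of Frobenius templicial modules, and the deduction of the equivalence from it. None of these sources is needed to follow the proofs.

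\subsection{Notations and conventions}

\begin{enumerate}[1.]
\item We fix a commutative ring $k$. A \emph{quiver} on a set $S$ is a family of $k$-modules $Q(a,b)$ with $a,b\in S$. Quivers form a monoidal category $k\Quiv_S$, with $(Q\otimes R)(a,c)=\bigoplus_b Q(a,b)\otimes_k R(b,c)$. Its unit $k_S$ is freely generated by elements $1_a\in k_S(a,a)$. We usually leave out the endpoints of elements, and assume them to match whenever elements are added or multiplied.
\item Dg-categories are small and homologically graded. Composition is written in diagrammatic order as $m(x\otimes y)=xy$, so that $\partial(xy)=(\partial x)y+(-1)^{|x|}x(\partial y)$. They form the category $k\Cat_{dg}$, and those that vanish in negative degrees form $k\Cat_{dg,\geq0}$. We write $\C_{\geq 0}\subseteq\C$ for the dg-subcategory consisting of the $0$-cycles and everything in positive degree.
\item The category $\fint$ has objects $[n]=\{0<\dots<n\}$ for $n\geq 0$, and its morphisms are the monotone maps that preserve both endpoints. It is generated by the inner cofaces $\delta_i$ and the codegeneracies $\sigma_i$. Gluing intervals end to end gives a monoidal structure $[p]+[q]=[p+q]$. We write $\langle t,t'\rangle$ for the set of integers strictly between $t$ and $t'$.
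\end{enumerate}

\section{Frobenius structures and thin fillers}

In \S\ref{sub:defs} we recall the definitions from \cite{LMa}\cite{LMb} in terms of elements. In \S\ref{sub:thin} we prove the thin filler property.

\subsection{Templicial modules and Frobenius structures}\label{sub:defs}

\begin{Def}
A \emph{templicial module} with vertex set $S$ is a colax monoidal functor $X\colon\fint^{op}\to k\Quiv_S$ whose counit is invertible. We use the counit to identify $X_0$ with $k_S$, and write $f^*$ for $X(f)$.
\end{Def}

Thus $X$ has faces $d_i\colon X_n\to X_{n-1}$ for $0<i<n$ and degeneracies $s_i\colon X_n\to X_{n+1}$ for $0\leq i\leq n$, satisfying the simplicial identities. It also has coassociative comultiplications $\mu_p\colon X_n\to X_p\otimes X_{n-p}$, of which $\mu_0$ and $\mu_n$ are the unit isomorphisms. These are natural: $\mu_p(f+g)^*=(f^*\otimes g^*)\mu_{f(p)}$ whenever $f$ has domain $[p]$. On generators, this reads
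\begin{equation}\label{eq:mu}
\mu_pd_i=\begin{cases}(d_i\otimes 1)\mu_{p+1}& i\leq p\\ (1\otimes d_{i-p})\mu_p& i>p\end{cases}
\qquad
\mu_ps_i=\begin{cases}(s_i\otimes 1)\mu_{p-1}& i<p\\ (1\otimes s_{i-p})\mu_p& i\geq p.\end{cases}
\end{equation}
A \emph{templicial morphism} $\alpha\colon Y\to X$ consists of a map on vertices and linear maps $Y_n(a,b)\to X_n(\alpha a,\alpha b)$ which send $1_a$ to $1_{\alpha a}$ and commute with all $d_i$, $s_i$ and $\mu_p$. The resulting category is denoted $\ts\Mod(k)$.

\begin{Def}
A \emph{nonassociative Frobenius structure}, or \emph{naF-structure}, on $X$ consists of quiver maps $Z\colon X_p\otimes X_q\to X_{p+q}$, written $x\otimes y\mapsto x|y$. They are required to have the $1_a$ as units, to satisfy $(f+g)^*(x|y)=(f^*x)|(g^*y)$, and to satisfy, for $x\in X_p$,
\begin{equation}\label{eq:frob}
\mu_i(x|y)=\begin{cases}(1\otimes Z)(\mu_ix\otimes y)& i\leq p\\ (Z\otimes 1)(x\otimes\mu_{i-p}y)& i\geq p.\end{cases}
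\end{equation}
If $Z$ is also associative, then $X$ is a \emph{Frobenius templicial module}. These form a category $\Fs\Mod(k)$, whose morphisms are the templicial morphisms that commute with $Z$.
\end{Def}

In particular, for $x\in X_p$ we have $\mu_p(x|y)=x\otimes y$ and
\begin{equation}\label{eq:Z}
d_i(x|y)=\begin{cases}(d_ix)|y& i<p\\ x|(d_{i-p}y)& i>p\end{cases}
\qquad
s_i(x|y)=\begin{cases}(s_ix)|y& i\leq p\\ x|(s_{i-p}y)& i\geq p.\end{cases}
\end{equation}
So $e_p=Z\mu_p$ is an idempotent on $X_n$ with image $Z(X_p\otimes X_{n-p})$. Any morphism $f$ of $\fint$ splits as a sum at any point $p$ of its domain. Hence the naturality of $\mu$ and $Z$ gives
\begin{equation}\label{eq:ef}
e_pf^*=f^*e_{f(p)}.
\end{equation}
If $Z$ is associative, then \eqref{eq:frob} gives, for $x\in X_p$,
\begin{equation}\label{eq:eZ}
e_i(x|y)=(e_ix)|y\quad(i\leq p),\qquad e_i(x|y)=x|(e_{i-p}y)\quad(i\geq p).
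\end{equation}

\begin{Def}
Let $0<j<n$. A \emph{$j$-horn} of dimension $n$ in a templicial module $X$ consists of elements $x_p\in X_p\otimes X_{n-p}$ for $0<p<n$ and $y_i\in X_{n-1}$ for $0<i<n$, $i\neq j$, all with the same endpoints, such that
\begin{enumerate}[(H1)]
\item $(\mu_q\otimes 1)x_p=(1\otimes\mu_{p-q})x_q$ for $q<p$;
\item $d_ly_i=d_{i-1}y_l$ for $l<i$;
\item for $0<p<n-1$, the element $\mu_py_i$ equals $(d_i\otimes1)x_{p+1}$ if $i\leq p$, and $(1\otimes d_{i-p})x_p$ if $i>p$.
\end{enumerate}
Every $z\in X_n$ has a $j$-horn, with components $x_p=\mu_pz$ and $y_i=d_iz$, and we call $z$ a \emph{filler} of this horn. If all horns have fillers, then $X$ is a \emph{quasi-category in modules} (this is the elementwise form of the definition, see \cite[Proposition 2.8]{LMa}).
\end{Def}

\subsection{Thin fillers}\label{sub:thin}

\begin{Def}
Let $X$ have a naF-structure and let $n\geq2$. An element of $X_n$ is \emph{thin} if it is a sum of degenerate elements $s_iy$ and of products $x|y$ with both factors of positive dimension. In $X_1$, only $0$ is thin.
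\end{Def}

Put $u=s_0(1_a)\in X_1(a,a)$. For $y\in X_{n-1}$ we have $s_0y=u|y$ and $s_{n-1}y=y|u$ by \eqref{eq:Z}. So the thin elements of $X_n$ are already spanned by the products and the \emph{inner} degeneracies $s_iy$, those with $0<i<n-1$.

\begin{Prop}\label{prop:thin}
Let $X$ be a templicial module with a naF-structure $Z$, and let $0<j<n$.
\begin{enumerate}[1.]
\item Every $j$-horn of dimension $n$ has a thin filler.
\item If $Z$ is associative, then this thin filler is unique.
\end{enumerate}
\end{Prop}

\begin{proof}
Order the components of a horn as in the first row below. The second row gives a section of the corresponding map $\mu_p$ or $d_i$.
$$
\begin{array}{ccc@{\qquad}ccc@{\qquad}ccc}
x_1&\dots&x_{n-1}&y_1&\dots&y_{j-1}&y_{n-1}&\dots&y_{j+1}\\
Z&\dots&Z&s_1&\dots&s_{j-1}&s_{n-2}&\dots&s_j
\end{array}
$$
The degeneracies in this list are exactly the inner ones, so the images of the sections span the thin elements.

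1. Given a non-zero horn, apply the appropriate section to its first non-zero component. This gives a thin element $z$ whose horn agrees with the given one in that component. We claim that all earlier components of the horn of $z$ vanish. Subtracting the horn of $z$ then moves the first non-zero component to the right, and we conclude by induction.

If $z=Zx_p$ and $q<p$, then $\mu_qz=(1\otimes Z)(\mu_q\otimes1)x_p=0$ by \eqref{eq:frob} and (H1). Otherwise $z$ is an inner degeneracy of some $y_i$, and all $x_p$ vanish. Then $\mu_py_i=0$ for $0<p<n-1$ by (H3), and so $\mu_pz=0$ for $0<p<n$ by \eqref{eq:mu}. If $y_l$ precedes $y_i$, then $y_l=0$, and the simplicial identities and (H2) give
$$
d_lz=\begin{cases}s_{i-1}d_{i-1}y_l& l<i<j\\ s_{i-2}d_{i-1}y_l& l<j<i\\ s_{i-1}d_iy_l& j<i<l.\end{cases}
$$
So $d_lz=0$, which proves the claim.

2. Composing each component map with its section gives a list $\varepsilon_1,\dots,\varepsilon_r$ of idempotents on $X_n$, namely
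$$
e_1,\dots,e_{n-1},\qquad s_1d_1,\dots,s_{j-1}d_{j-1},\qquad s_{n-2}d_{n-1},\dots,s_jd_{j+1}.
$$
Each of them preserves the image of every later one. For $e_p$ this follows from \eqref{eq:eZ} and \eqref{eq:ef}. For the others it follows from
$$
(s_id_i)s_l=s_ls_id_i\quad(l>i),\qquad (s_id_{i+1})s_l=s_ls_{i-1}d_i\quad(l<i).
$$
Hence $\pi=(1-\varepsilon_r)\cdots(1-\varepsilon_1)$ kills $\im\varepsilon_t$ for every $t$: the factors applied before $1-\varepsilon_t$ preserve this image, and $1-\varepsilon_t$ kills it. So $\pi$ kills all thin elements. On the other hand, $\pi$ fixes every element whose horn is zero. A thin element with zero horn is therefore zero.
\end{proof}

The first part contains \cite[Theorem 4.14]{LMa}.

\begin{Cor}\label{cor:qcat}
A templicial module that admits a naF-structure is a quasi-category in modules.\qed
\end{Cor}

\begin{Cor}\label{cor:frobmap}
Let $\alpha\colon Y\to X$ be a templicial morphism between Frobenius templicial modules. If $\alpha$ preserves thin elements, then it commutes with $Z$.
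\end{Cor}

\begin{proof}
We show that $\alpha(x|y)=\alpha x|\alpha y$ for $x\in Y_p$ and $y\in Y_q$, by induction on $p+q$. This is clear if $p$ or $q$ is zero. Otherwise both sides are thin. By \eqref{eq:frob} and \eqref{eq:Z}, the $p$-horn of $x|y$ is built from $x\otimes y$ by faces, comultiplications and products of total dimension less than $p+q$. So both sides have the same $p$-horn, and they agree by Proposition \ref{prop:thin}.
\end{proof}

\section{Frobenius templicial modules versus dg-categories}

In \S\ref{sub:D} we define a functor $\D\colon\Fs\Mod(k)\to k\Cat_{dg,\geq0}$, and in \S\ref{sub:tw} we show that it is fully faithful. In \S\ref{sub:nerve} we construct the templicial dg-nerve and show that it is inverse to $\D$.

\subsection{The quotient by thin elements}\label{sub:D}

Fix a Frobenius templicial module $X$.

\begin{Con}
For $n\geq1$, let $\D(X)_{n-1}$ be the quotient of $X_n$ by its thin elements, and let $\beta\colon X_n\to\D(X)_{n-1}$ be the projection. For $x\in X_p$ and $y\in X_q$ with $p,q\geq1$, put
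$$
x*y=d_p(x|y)\in X_{p+q-1}.
$$
On $X_n$, put $\partial_i=d_i(1-e_i)$ and $\partial=\sum_{i=1}^{n-1}(-1)^{i-1}\partial_i$.
\end{Con}

From now on we only use $1$-horns. We agree that the horn of an element of $X_1$ is empty.

\begin{Lem}\label{lem:coord}
For every $1$-horn of dimension $n\geq1$ and every $c\in\D(X)_{n-1}$ with the same endpoints, there is a unique filler $z$ with $\beta z=c$.
\end{Lem}

\begin{proof}
For $n=1$, the map $\beta$ is the identity. For $n\geq 2$, choose any $z_0$ with $\beta z_0=c$. We need $z-z_0$ to be a thin filler of the given horn minus the horn of $z_0$, so Proposition \ref{prop:thin} applies.
\end{proof}

In particular, every class has a unique \emph{normalised} representative, by which we mean one whose $1$-horn is zero. We will also use that the $1$-horn of $z\in X_n$ determines all faces and comultiplications of $d_1z$:
\begin{equation}\label{eq:d1}
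\mu_pd_1z=(d_1\otimes1)\mu_{p+1}z,\qquad d_pd_1z=d_1d_{p+1}z\qquad(0<p<n-1).
\end{equation}

\begin{Prop}\label{prop:D}
The operations $*$ and $\partial$ make $\D(X)$ a non-negatively graded dg-category with identities $u$. This defines a functor $\D\colon\Fs\Mod(k)\to k\Cat_{dg,\geq0}$.
\end{Prop}

\begin{proof}
Let $x\in X_p$, $y\in X_q$ and $z$ have positive dimension.

\emph{Composition.} By \eqref{eq:Z}, both $(x*y)*z$ and $x*(y*z)$ equal $d_pd_{p+q}(x|y|z)$. Moreover $u*y=d_1s_0y=y$ and $x*u=d_ps_px=x$. The thin elements form an ideal for $*$, because
\begin{align*}
(x|y)*z&=x|(y*z), & (s_ix)*y&=s_i(x*y) &&(0<i<p),\\
x*(y|z)&=(x*y)|z, & x*(s_iy)&=s_{p+i-1}(x*y) &&(0<i<q).
\end{align*}

\emph{The map $\partial$ preserves thin elements.} By \eqref{eq:Z} and \eqref{eq:eZ},
\begin{equation}\label{eq:dZ}
\partial_i(x|y)=\begin{cases}(\partial_ix)|y& i<p\\ 0& i=p\\ x|(\partial_{i-p}y)& i>p,\end{cases}
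\end{equation}
so $\partial(x|y)$ is thin. For an inner degeneracy $s_ly$, equation \eqref{eq:ef} gives $\partial_is_ly=d_is_l(1-e_{\sigma_l(i)})y$. The terms with $i=l$ and $i=l+1$ are equal, so they cancel in $\partial s_ly$. The other terms are degenerate of dimension at least $2$, hence thin.

\emph{The Leibniz rule.} By \eqref{eq:ef}, we have $\partial_id_p=d_{p-1}\partial_i$ for $i<p$ and $\partial_id_p=d_p\partial_{i+1}$ for $i\geq p$. By \eqref{eq:dZ}, it follows that $\partial_i(x*y)$ equals $(\partial_ix)*y$ for $i<p$ and $x*(\partial_{i-p+1}y)$ for $i\geq p$. Hence $\partial(x*y)=(\partial x)*y+(-1)^{p-1}x*(\partial y)$.

\emph{The square of $\partial$.} If $z$ is normalised of dimension at least $2$, then $\partial z=d_1z$, and $\partial d_1z=0$ by \eqref{eq:d1}. So $\partial^2=0$ on $\D(X)$.

Finally, morphisms of $\Fs\Mod(k)$ preserve thin elements, $*$, $u$ and $\partial$.
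\end{proof}

\subsection{Lifting twisting cochains}\label{sub:tw}

The following is the templicial form of a notion due to Brown \cite{Bro}.

\begin{Def}\label{def:tw}
Let $Y$ be a templicial module and $\C$ a dg-category. A \emph{twisting cochain} $\tau\colon Y\to\C$ consists of a map from vertices to objects and linear maps $Y_n(a,b)\to\C_{n-1}(\tau a,\tau b)$ for $n\geq1$. We require that $\tau$ sends each $u$ to an identity, that it kills degenerate elements of dimension at least $2$, and that on $Y_n$,
\begin{equation}\label{eq:tw}
\partial\tau=\sum_{i=1}^{n-1}(-1)^{i-1}\big(\tau d_i-m(\tau\otimes\tau)\mu_i\big).
\end{equation}
\end{Def}

Twisting cochains can be precomposed with templicial morphisms and postcomposed with dg-functors. The projection $\beta\colon X\to\D(X)$ is a twisting cochain by construction, since $\beta d_ie_i=m(\beta\otimes\beta)\mu_i$.

\begin{Prop}\label{prop:lift}
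Let $X$ be a Frobenius templicial module and $Y$ a templicial module. For every twisting cochain $\tau\colon Y\to\D(X)$, there is a unique templicial morphism $\alpha\colon Y\to X$ with $\beta\alpha=\tau$.
\end{Prop}

\begin{proof}
On vertices and on $Y_1$ we must take $\alpha=\tau$, and this commutes with $s_0\colon Y_0\to Y_1$. Let $n\geq2$, and suppose that $\alpha$ is defined and commutes with all structure maps in dimensions less than $n$. For $y\in Y_n$, applying $\alpha$ to the $1$-horn of $y$ gives a $1$-horn in $X$. We are forced to define $\alpha y$ as its unique filler with class $\tau y$ (Lemma \ref{lem:coord}). Then $\alpha$ is linear on $Y_n$, and commutes with all $\mu_p$ and with $d_i$ for $i\geq2$. For the remaining maps, we compare classes and $1$-horns and use Lemma \ref{lem:coord} again.

The elements $d_1\alpha y$ and $\alpha d_1y$ have the same $1$-horn, by \eqref{eq:d1} and the induction hypothesis. Now compare equation \eqref{eq:tw} for $\beta$ at $\alpha y$ with equation \eqref{eq:tw} for $\tau$ at $y$. All corresponding terms are already known to agree, except for $\beta d_1\alpha y$ and $\tau d_1y=\beta\alpha d_1y$. So these agree too, and $d_1\alpha y=\alpha d_1y$.

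For $y\in Y_{n-1}$, the elements $\alpha s_iy$ and $s_i\alpha y$ both have class $0$. By \eqref{eq:mu} and the simplicial identities, the $1$-horn of $s_iy$ is obtained from $y$ by structure maps in dimensions less than $n$. So the two elements have the same $1$-horn, and $\alpha s_iy=s_i\alpha y$.
\end{proof}

\begin{Cor}\label{cor:ff}
The functor $\D$ is fully faithful.
\end{Cor}

\begin{proof}
Let $H\colon\D(Y)\to\D(X)$ be a dg-functor. By Proposition \ref{prop:lift}, there is a unique templicial morphism $\alpha\colon Y\to X$ with $\beta\alpha=H\beta$. This equation shows that $\alpha$ preserves thin elements, so $\alpha$ commutes with $Z$ by Corollary \ref{cor:frobmap}. The same equation then says that $\D(\alpha)=H$.
\end{proof}

\subsection{The templicial dg-nerve}\label{sub:nerve}

Fix a dg-category $\C$ with object set $S$. For a finite linearly ordered set $J$, let $\Lambda J$ be the exterior algebra on $J$, with generators $j$ of degree $1$ and differential $\partial j=1$. Let $P_J(a,b)$ be the module of chain maps $\Lambda J\to\C(a,b)$. Its elements are the families of \emph{coefficients} $c_I\in\C_{|I|}(a,b)$, indexed by the subsets $I=\{i_1<\dots<i_r\}$ of $J$, such that
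\begin{equation}\label{eq:P}
\partial c_I=\sum_{l=1}^{r}(-1)^{l-1}c_{I\setminus\{i_l\}}.
\end{equation}
A monotone map $g\colon J'\to J$ induces a map of dg-algebras $\Lambda J'\to\Lambda J$, and so a restriction $g^*\colon P_J\to P_{J'}$. Explicitly, $(g^*c)_I=c_{g(I)}$ if $g$ is injective on $I$, and $(g^*c)_I=0$ otherwise. For an ordinal sum we have $\Lambda(J\sqcup J')=\Lambda J\otimes\Lambda J'$. So composition in $\C$ gives products
$$
P_J\otimes P_{J'}\to P_{J\sqcup J'},\qquad (cc')_{I\sqcup I'}=c_Ic'_{I'}.
$$
These are associative and natural in $J$ and $J'$. Their units are the identities of $\C$, viewed in $P_\emptyset$.

\begin{Con}\label{con:N}
Put $N(\C)_0=k_S$, and for $n\geq 1$ put
$$
N(\C)_n=\bigoplus_{T=\{0=t_0<\dots<t_r=n\}}P_{\langle t_0,t_1\rangle}\otimes\dots\otimes P_{\langle t_{r-1},t_r\rangle}.
$$
We call a pure tensor $c=c_1\otimes\dots\otimes c_r$ in the summand $T$ a \emph{word}, with \emph{letters} $c_i$ and \emph{joints} $T$. The $1_a$ are the empty words. Let $Z$ concatenate words. Let $\mu_p$ cut a word at $p$ if $p$ is a joint, and send it to $0$ otherwise.

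For joints $t\leq t'$, let $c[t,t']\in P_{\langle t,t'\rangle\setminus T}$ be the product of the letters between $t$ and $t'$, which is an identity if $t=t'$. Let $f\colon[n']\to[n]$ be in $\fint$, and put $U=f^{-1}(T)$. For $v\leq v'$ in $U$, the map $f$ sends $\langle v,v'\rangle\setminus U$ into $\langle f(v),f(v')\rangle\setminus T$. We define $f^*c$ to be the word with joints $U$ and letters
\begin{equation}\label{eq:word}
(f^*c)[v,v']=f^*\big(c[f(v),f(v')]\big)
\end{equation}
for consecutive $v<v'$ in $U$. Each letter of $c$ is used exactly once, so $f^*$ is a well-defined linear map.
\end{Con}

These are the formulas that define the \emph{templicial dg-nerve} in \cite[Construction 3.9, Definition 3.15]{LMa}, where $P$ is called $\Gamma^+(\C)$. Thus $N^{dg}_k(\C)$ is $N(\C)$ with $Z$ forgotten.

\begin{Prop}\label{prop:N}
Construction \ref{con:N} defines a functor $N\colon k\Cat_{dg}\to\Fs\Mod(k)$.
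\end{Prop}

\begin{proof}
Concatenation is associative and unital, and cutting is coassociative and counital. Both sides of \eqref{eq:frob} cut the concatenated word at $i$ if $i$ is a joint, and both vanish otherwise.

Since the products of $P$ are natural, \eqref{eq:word} holds for all $v\leq v'$ in $U$, consecutive or not. Applying it twice gives $g^*f^*=(fg)^*$, and clearly $\id^*=\id$. It also gives $(f+g)^*(c|c')=(f^*c)|(g^*c')$, so $Z$ is natural.

For the naturality of $\mu$, let $f$ have domain $[p]$. If $f(p)$ is a joint of $c$, then cutting there gives $c=c'|c''$, and both $\mu_p(f+g)^*c$ and $(f^*\otimes g^*)\mu_{f(p)}c$ equal $f^*c'\otimes g^*c''$. If not, then $p$ is not a joint of $(f+g)^*c$, and both vanish.

Finally, a dg-functor acts on the coefficients of each letter, and this commutes with all the operations.
\end{proof}

\begin{Prop}\label{prop:DN}
There is an isomorphism of dg-categories $\D(N(\C))\simeq\C_{\geq0}$, natural in $\C$.
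\end{Prop}

\begin{proof}
Let $\gamma\colon N(\C)_n\to\C_{n-1}$ send a one-letter word $c$ to its top coefficient $c_{\langle0,n\rangle}$, and longer words to $0$. Then $\gamma$ kills thin elements. Indeed, products have at least two letters, and degeneracies do not shorten words. An inner degeneracy of a one-letter word has top coefficient $0$, because an inner $\sigma_i$ is not injective on $\langle0,n\rangle$. So $\gamma$ descends to $\D(N(\C))$, and we may study it on normalised representatives.

An element $z$ of $N(\C)_n$ is killed by all $\mu_p$ with $0<p<n$ if and only if it lies in $P_{\langle0,n\rangle}$. In that case $d_iz$ lists the coefficients $z_I$ with $i\notin I$. So $z$ is normalised if and only if, moreover, $z_I=0$ unless $I\supseteq\langle1,n\rangle$. For $n\geq2$ this leaves two coefficients, and \eqref{eq:P} reduces to $z_{\langle1,n\rangle}=\partial z_{\langle0,n\rangle}$. For $n=1$ it leaves an arbitrary $0$-cycle. Hence $\gamma$ maps the normalised elements bijectively onto $\C_{\geq0}$.

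If $z$ is normalised and $n\geq2$, then $\gamma(\partial z)=\gamma(d_1z)=z_{\langle1,n\rangle}=\partial\gamma(z)$. If $z$ and $z'$ are normalised, then $z*z'$ is the one-letter word $zz'$, so $\gamma(z*z')=\gamma(z)\gamma(z')$. Finally, $\gamma(u)$ is an identity, and $\gamma$ commutes with dg-functors.
\end{proof}

\begin{Thm}\label{thm:main}
The functor $N^{dg}_k$ is the composite
$$
k\Cat_{dg}\xrightarrow{(-)_{\geq0}}k\Cat_{dg,\geq0}\xrightarrow{\ N\ }\Fs\Mod(k)\longrightarrow\ts\Mod(k),
$$
where the last arrow forgets $Z$. The middle arrow is an equivalence of categories, with quasi-inverse $\D$.
\end{Thm}

\begin{proof}
Every chain map $\Lambda J\to\C(a,b)$ lands in $\C_{\geq0}$, so $N(\C)=N(\C_{\geq0})$. The functor $\D$ is fully faithful by Corollary \ref{cor:ff}, and $\D N\simeq\id$ on $k\Cat_{dg,\geq0}$ by Proposition \ref{prop:DN}. So $\D$ is an equivalence with quasi-inverse $N$.
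\end{proof}

By Corollary \ref{cor:qcat}, $N^{dg}_k(\C)$ is a quasi-category in modules. It remains to compare it with the ordinary dg-nerve. The \emph{underlying simplicial set} $\tilde U(X)$ of a templicial module $X$ has as $n$-simplices the templicial morphisms $\tilde F(\Delta^n)\to X$. Here $\tilde F(\Delta^n)_r(a,b)$ is free on the $r$-simplices of $\Delta^n$ from $a$ to $b$, and $\mu_p$ sends a simplex to the tensor product of its front $p$-face and its back $(r-p)$-face.

We use the signs of \cite[\S3.3]{LMa}. An $n$-simplex of the dg-nerve $N^{dg}(\C)$ consists of objects $a_0,\dots,a_n$ and elements $f_I\in\C_{r-1}(a_{i_0},a_{i_r})$, for $I=\{i_0<\dots<i_r\}\subseteq[n]$ with $r\geq1$, such that
\begin{equation}\label{eq:dgnerve}
\partial f_I=\sum_{l=1}^{r-1}(-1)^{l-1}\big(f_{I\setminus\{i_l\}}-f_{\{i_0,\dots,i_l\}}f_{\{i_l,\dots,i_r\}}\big).
\end{equation}
The simplicial operators act by reindexing, where $f$ is extended by identities on degenerate edges and by $0$ on higher degenerate simplices. We recover \cite[Corollary 3.24]{LMa}.

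\begin{Cor}\label{cor:lift}
The functors $\tilde UN^{dg}_k$ and $N^{dg}$ are naturally isomorphic.
\end{Cor}

\begin{proof}
By Propositions \ref{prop:lift} and \ref{prop:DN}, the $n$-simplices of $\tilde UN^{dg}_k(\C)$ correspond to twisting cochains $\tau\colon\tilde F(\Delta^n)\to\C_{\geq0}$, naturally in $[n]$ and $\C$. Such a $\tau$ is determined by its object map and its values $f_I$ on non-degenerate simplices, where \eqref{eq:tw} becomes \eqref{eq:dgnerve}. On a degenerate simplex $s_i\rho$, equation \eqref{eq:tw} holds automatically. This is clear for edges. In higher dimensions, all terms vanish except for two which cancel. For inner $s_i$ these are the terms of $d_i$ and $d_{i+1}$. Otherwise they are $\tau\rho$ and the product of $\tau\rho$ with an identity.
\end{proof}

\end{document}
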